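\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}{Conjecture}

\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}

\title{A short proof of the Kauffman--Harary Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, using only elementary properties of determinants, of the theorem of Mattman and Solis: if a reduced, alternating knot diagram has prime determinant $p$, then no color is repeated in a non-trivial Fox $p$-coloring of its arcs.
\end{abstract}

\maketitle

\section{Introduction}

The following statement was proposed by Harary and Kauffman \cite{HK} in 1999.

\begin{conj}[Kauffman--Harary Conjecture]\label{conj}
If the determinant of a knot is a prime $p$, and $\D$ is a reduced, alternating diagram of that knot, then no non-trivial $p$-coloring of $\D$ gives two arcs the same color.
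\end{conj}

After work on rational knots \cite{KL}, Montesinos knots \cite{APS}, and Turk's head knots \cite{DMMS}, Mattman and Solis \cite{MS} proved the conjecture in 2009. They show that a counterexample yields a \emph{pseudo coloring}, an integer labeling that obeys the coloring rule at all but two crossings. By following the extreme labels around an Euler circuit, they split the knot as a connected sum. This is then ruled out using the multiplicativity of the determinant and the theorem that the determinant of an alternating knot is at least its crossing number. Cheng \cite{Cheng} adapted this method to virtual knots. Bakshi, Guo, Montoya-Vega, Mukherjee, and Przytycki \cite{BGMMP} shortened the passage from a counterexample to a pseudo coloring and proved a generalization to prime alternating links; they rule out pseudo colorings by appeal to \cite{MS}. Our aim is a simpler proof of Conjecture~\ref{conj}.

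We take from \cite{MS} the pseudo coloring and the idea of examining its extreme labels, but we factor a determinant rather than a knot. If two arcs share a color, Cramer's rule produces a pseudo coloring. Listing the smallest labels first makes the crossing matrix, with one row and column removed, block triangular. Neither diagonal block can have determinant $\pm1$, so $p$ is not prime. The argument needs no Euler circuit, connected sum, crossing number bound, mirror diagram, or computation of the space of colorings. Beyond the definitions, it assumes nothing from knot theory.

Section~\ref{sec:prelim} fixes notation and proves a lemma on principal minors. Section~\ref{sec:main} contains the factorization, and Section~\ref{sec:proof} deduces the conjecture.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\D$ is a reduced, alternating knot diagram with $n\ge2$ crossings; with fewer there are no two arcs to compare. Since $\D$ alternates, each arc passes over exactly one crossing. Number the arcs $a_1,\dots,a_n$ in any order, let $c_i$ be the crossing that $a_i$ passes over, and let $c_{s(i)}$ and $c_{t(i)}$ be the crossings at the two ends of $a_i$. Then
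\begin{equation}\label{eq:reduced}
s(i)\ne i \quad\text{and}\quad t(i)\ne i \qquad\text{for all } i.
\end{equation}
Indeed, if $a_i$ ended at $c_i$, the part of $a_i$ from its overpass to that end would be a loop meeting no other crossing, and $c_i$ would be nugatory.

The \emph{crossing matrix} $C'$ has a row for each crossing and a column for each arc. In the row of a crossing, the over arc contributes $2$ and each of the two under arcs contributes $-1$. Thus each row sums to zero and, writing $e_1,e_2,\dots$ for standard basis vectors,
\begin{equation}\label{eq:column}
\text{the $i$th column of $C'$ is } 2e_i-e_{s(i)}-e_{t(i)}.
\end{equation}
A \emph{$p$-coloring} is a column vector $X\in(\Z/p)^n$ with $C'X=0$, its entry $x_i$ being the color of $a_i$. Constant vectors are colorings, called \emph{trivial}. Let $C$ be $C'$ without its last row and column. The \emph{determinant} of the knot is $|\det C|$, whichever numbering is used (see \cite[Section 3.4]{Liv}).

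For $S\subseteq\{1,\dots,n\}$, let $C_S$ be the submatrix of $C'$ whose rows and columns are indexed by $S$.

\begin{lemma}\label{lem:minor}
If $S$ is non-empty, then $\det C_S\ne\pm1$.
\end{lemma}

\begin{proof}
Work in $\Z^S$, reading $e_k$ as $0$ when $k\notin S$. The $i$th column of $C_S$ is $(e_i-e_{s(i)})+(e_i-e_{t(i)})$. Expanding $\det C_S$ by linearity in each column gives one term for each way of choosing an end of every arc $a_i$ with $i\in S$. Record such a choice by arrows $i\to f(i)$, where $c_{f(i)}$ is the chosen end of $a_i$. Its term is the determinant with columns $e_i-e_{f(i)}$.

If the arrows contain a directed cycle, the columns along that cycle sum to zero and the term is $0$. If not, order $S$ so that every arrow points to a later element or out of $S$. The matrix is then triangular with $1$'s on the diagonal, and the term is $1$. So $\det C_S$ is the number of acyclic choices.

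Given an acyclic choice, let $i$ be the first element in such an order, and switch to the other end of $a_i$. By \eqref{eq:reduced}, the new arrow also points to a later element or out of $S$, so we have a second acyclic choice. Hence $\det C_S$ is $0$ or at least $2$.
\end{proof}

\noindent\textbf{Remark:}
The count above is a standard proof of the directed matrix-tree theorem \cite{Tutte}. That theorem was applied to alternating diagrams in \cite{Crowell} and \cite{BBRS}.

\section{The Main Result on the Crossing Matrix}\label{sec:main}

The vector $Y$ in the next proposition is what \cite{MS} would call a pseudo coloring of the mirror image of $\D$. Looking at its extreme entries is an instance of the discrete maximum principle, a familiar tool for graph Laplacians; compare \cite{BN}.

\begin{prop}\label{prop:main}
Suppose that $YC'=e_j-e_n$ for some row vector $Y\in\Z^n$ and some $j<n$. Then $|\det C|$ is not prime.
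\end{prop}

\begin{proof}
By \eqref{eq:column}, the hypothesis reads
\begin{equation}\label{eq:pseudo}
2y_i-y_{s(i)}-y_{t(i)}=
\begin{cases}
1 & \text{if } i=j,\\
-1 & \text{if } i=n,\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
Let $m=\min(y_1,\dots,y_n)$, and split $\{1,\dots,n-1\}$ into
\[
S=\{i<n : y_i=m\},\qquad T=\{i<n : y_i>m\}.
\]
The left side of \eqref{eq:pseudo} is at most $0$ whenever $y_i=m$, so $j\in T$. The set $S$ is also non-empty. Otherwise $y_n=m$ and every other entry is at least $m+1$, so by \eqref{eq:reduced} the left side of \eqref{eq:pseudo} would be at most $-2$ for $i=n$.

For $i\in S$, equation \eqref{eq:pseudo} says $y_{s(i)}+y_{t(i)}=2m$, which forces $y_{s(i)}=y_{t(i)}=m$. By \eqref{eq:column}, the $i$th column of $C$ therefore vanishes in the rows indexed by $T$. Listing $S$ before $T$, we get
\[
\det C=\det\begin{pmatrix} C_S & * \\ 0 & C_T\end{pmatrix}=\det C_S\cdot\det C_T .
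\]
By Lemma~\ref{lem:minor}, neither factor is $\pm1$.
\end{proof}

\section{The Proof of the Conjecture}\label{sec:proof}

\begin{thm}[Mattman--Solis]
Conjecture~\ref{conj} is true.
\end{thm}

\begin{proof}
Suppose that a non-trivial $p$-coloring $X$ gives two arcs the same color. Number the arcs so that these are $a_j$ and $a_n$, with $j<n$. Subtracting a trivial coloring, we may assume $x_j=x_n=0$. Then $\bar X=(x_1,\dots,x_{n-1})^\intercal$ is non-zero modulo $p$ and is orthogonal modulo $p$ both to $e_j$ and to every row of $C$.

For $i<n$, let $B_i$ be $C$ with its $i$th row replaced by $e_j$. Since $B_i\bar X\equiv0$, the prime $p$ divides $\det B_i$. As $\det C=\pm p$, the numbers
\[
y_i=\frac{\det B_i}{\det C}
\]
are integers, and by Cramer's rule they satisfy $(y_1,\dots,y_{n-1})\,C=e_j$.

Put $Y=(y_1,\dots,y_{n-1},0)$. The first $n-1$ entries of $YC'$ are those of $e_j$, and all $n$ entries sum to zero because each row of $C'$ does. Hence $YC'=e_j-e_n$. Since $|\det C|$ is prime, this contradicts Proposition~\ref{prop:main}.
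\end{proof}

\noindent\textbf{Remark:}
The proof uses only \eqref{eq:reduced}, \eqref{eq:column}, and the vanishing of the row sums of $C'$. These also hold for reduced, alternating virtual knot diagrams, so the same argument proves the theorem of Cheng \cite{Cheng}.

\begin{thebibliography}{99}

\bibitem{APS} M.~M. Asaeda, J.~H. Przytycki, and A.~S. Sikora, \emph{Kauffman--Harary conjecture holds for Montesinos knots}, J. Knot Theory Ramifications \textbf{13} (2004), 467--477.

\bibitem{BN} M.~Baker and S.~Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. \textbf{215} (2007), 766--788.

\bibitem{BGMMP} R.~P. Bakshi, H.~Guo, G.~Montoya-Vega, S.~Mukherjee, and J.~H. Przytycki, \emph{The generalized Kauffman--Harary conjecture is true}, Algebr. Geom. Topol. \textbf{25} (2025), 2067--2081.

\bibitem{BBRS} P.~N. Balister, B.~Bollob\'as, O.~M. Riordan, and A.~D. Scott, \emph{Alternating knot diagrams, Euler circuits and the interlace polynomial}, European J. Combin. \textbf{22} (2001), 1--4.

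\bibitem{Cheng} Z.~Cheng, \emph{Kauffman--Harary conjecture for alternating virtual knots}, arXiv:1310.4271.

\bibitem{Crowell} R.~H. Crowell, \emph{Genus of alternating link types}, Ann. of Math. (2) \textbf{69} (1959), 258--275.

\bibitem{DMMS} N.~E. Dowdall, T.~W. Mattman, K.~Meek, and P.~R. Solis, \emph{On the Harary--Kauffman conjecture and Turk's head knots}, Kobe J. Math. \textbf{27} (2010), 1--20.

\bibitem{HK} F.~Harary and L.~H. Kauffman, \emph{Knots and graphs I: Arc graphs and colorings}, Adv. in Appl. Math. \textbf{22} (1999), 312--337.

\bibitem{KL} L.~H. Kauffman and S.~Lambropoulou, \emph{On the classification of rational tangles}, Adv. in Appl. Math. \textbf{33} (2004), 199--237.

\bibitem{Liv} C.~Livingston, \emph{Knot Theory}, Carus Math. Monographs \textbf{24}, Mathematical Association of America, 1993.

\bibitem{MS} T.~W. Mattman and P.~Solis, \emph{A proof of the Kauffman--Harary Conjecture}, Algebr. Geom. Topol. \textbf{9} (2009), 2027--2039.

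\bibitem{Tutte} W.~T. Tutte, \emph{The dissection of equilateral triangles into equilateral triangles}, Proc. Cambridge Philos. Soc. \textbf{44} (1948), 463--482.

\end{thebibliography}

\end{document}
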